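\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pf}{{\it Proof.}\hspace{2ex}}
\newcommand{\epfv}{\hspace*{\fill}\mbox{\rule{1ex}{1.4ex}}\vspace{1em}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gh}{\mathrm{gh}}
\newcommand{\half}{\tfrac12}

\title{\bf Vertex tensor categories for the $N=2$ superconformal algebra at arbitrary central charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

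\begin{document}
\maketitle

\begin{abstract}
For every central charge $c$, we prove that the $C_1$-cofinite modules for the $N=2$ superconformal vertex operator superalgebra have finite length, and we classify the irreducible ones. These modules form an abelian vertex tensor category, which is rigid exactly when the algebra is simple. For $c\notin\Q$ we determine its Grothendieck ring.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The $N=2$ Neveu-Schwarz algebra is the symmetry algebra of the superconformal field theories associated with Calabi-Yau manifolds and Landau-Ginzburg models. A mathematical construction of such theories requires a tensor product theory for its representations. Huang and Milas \cite{HM} obtained vertex tensor categories for the unitary minimal models and for extensions of their tensor products. For the nonunitary minimal models, tensor categories were constructed by Creutzig \cite{C}. Their rigidity and fusion rules were established in \cite{CMY} and \cite{NORW}, and Creutzig and Lentner \cite{CL} related them to quantum $\mathfrak{sl}(2|1)$. These results concern the simple algebras at a countable set of central charges $c<3$.

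Two general theorems are available beyond this set. Huang \cite{H} proved that the $C_1$-cofinite modules for any vertex operator algebra form a braided monoidal category, without asserting that it is abelian or has duals. McRae \cite{M}, building on \cite{EP}, proved rigidity for a simple self-contragredient algebra, provided that the category is closed under contragredients. This closure property is known for the Virasoro algebra \cite{CJORY} and the $N=1$ algebra \cite{CMOY}, where it is deduced from the embedding diagrams of Verma modules. The $N=2$ diagrams are much more complicated \cite{SS}, and to our knowledge the property has not been proved for the universal $N=2$ algebra $V_c$.

In this paper we treat all $c\in\C$. We show that the $C_1$-cofinite $V_c$-modules are exactly the modules of finite length whose composition factors belong to an explicit list (Theorems \ref{class} and \ref{finite}). With \cite{CMOY} and \cite{M}, it follows that for every quotient $U$ of $V_c$ the $C_1$-cofinite $U$-modules form a locally finite abelian vertex tensor category, and that this category is rigid if and only if $U$ is simple (Theorem \ref{main}). In particular, the simple $N=2$ algebra has a ribbon category of modules at every central charge. For $c\notin\Q$ we compute the composition factors of all tensor products (Theorem \ref{fusion}).

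We do not use $N=2$ embedding diagrams. The main point is that, for $c\ne3$, the $C_1$-cofiniteness of a highest weight module can be read off from the growth of its character. We prove this with a version of Li's filtration \cite{L}, by an argument in the spirit of Kostant's treatment of Whittaker vectors. To estimate characters we use the ghost realization of \cite{GS} and \cite{BLNW}, which is the $N=2$ counterpart of Adamovi\'c's realization of affine $\mathfrak{sl}(2)$ \cite{A}, together with the extremal vectors of \cite{FST}. The case $c=3$ needs a separate argument.

Section 1 fixes notation. Section 2 studies the modules given by the ghost realization. The finiteness theorems are proved in Section 3, and the tensor categories and fusion rules are obtained in Section 4.

\section{$N=2$ superconformal vertex operator superalgebras}

In this section we introduce the algebras and two numerical invariants of their modules. Fix $c\in\C$. Put $\HH=\Z+\half$ and $\kappa=c/3-1$. If $c\ne3$, define $t\in\C^\times$ by $c=3-6/t$, so that $\kappa=-2/t$.

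The $N=2$ Neveu-Schwarz algebra at central charge $c$ has even generators $L_n,J_n$ ($n\in\Z$) and odd generators $G^\pm_\nu$ ($\nu\in\HH$). The $L_n$ satisfy the Virasoro relations with central charge $c$, and
\begin{gather*}
[J_m,J_n]=\tfrac c3m\delta_{m+n,0},\qquad [L_m,J_n]=-nJ_{m+n},\qquad [G^\pm_\mu,G^\pm_\nu]=0,\\
[L_m,G^\pm_\nu]=(\tfrac m2-\nu)G^\pm_{m+\nu},\qquad [J_m,G^\pm_\nu]=\pm G^\pm_{m+\nu},\\
[G^+_\mu,G^-_\nu]=2L_{\mu+\nu}+(\mu-\nu)J_{\mu+\nu}+\tfrac c3(\mu^2-\tfrac14)\delta_{\mu+\nu,0}.
\end{gather*}
We also use the generators $\LL_n=L_n-\half(n+1)J_n$, $b_n=\half G^-_{n+1/2}$ and $Q_n=G^+_{n-1/2}$. In terms of these, the relations are $[b_m,b_n]=[Q_m,Q_n]=0$ and
\begin{equation}\label{top}
\begin{gathered}
{}[\LL_m,\LL_n]=(m-n)\LL_{m+n},\qquad [\LL_m,b_n]=(m-n)b_{m+n},\\
[\LL_m,J_n]=-nJ_{m+n}-\tfrac c6(m^2+m)\delta_{m+n,0},\qquad [\LL_m,Q_n]=-nQ_{m+n},\\
[J_m,J_n]=\tfrac c3m\delta_{m+n,0},\quad [J_m,b_n]=-b_{m+n},\quad [J_m,Q_n]=Q_{m+n},\\
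[b_m,Q_n]=\LL_{m+n}+nJ_{m+n}+\tfrac c6(m^2+m)\delta_{m+n,0}.
\end{gathered}
\end{equation}

Let $V_c$ be the associated universal vertex operator superalgebra. A {\it module} means a $\Z/2\Z$-graded grading-restricted generalized $V_c$-module; $L_0$ and $J_0$ need not act semisimply. When naming irreducible modules we ignore parity reversal. They are the modules $L(\Delta,q)$ with lowest $L_0$-weight $\Delta$ and $J_0$-charge $q$. Twisting by the automorphism $\tau:G^\pm\mapsto G^\mp$, $J\mapsto-J$ gives $\tau L(\Delta,q)\cong L(\Delta,-q)\cong L(\Delta,q)'$.

A finitely generated module has a finite filtration whose factors are highest weight modules. In a highest weight module generated by a vector of weight and charge $(\Delta,q)$, all weights and charges have the form
\begin{equation}\label{parab}
(\Delta+n,\ q+m),\qquad m\in\Z,\quad n\in\half\Z,\quad n\ge m^2/2.
\end{equation}

For $k\in\Z$ consider the subalgebras
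\begin{align*}
\fa_k&=\operatorname{span}\{J_{-n},\ \LL_{-n-1},\ b_{k-1-n},\ Q_{-k-n}\mid n\ge1\},\\
\fn_k&=\fa_k+\operatorname{span}\{L_{-1},\ b_{k-1},\ Q_{-k}\}.
\end{align*}
Then $\fa_k$ is an ideal of $\fn_k$, and $\fn_k$ strictly raises the eigenvalues of $L_0-kJ_0$.

\begin{defn}
{\rm A nonzero vector $w$ is {\it $k$-extremal of type $(\Delta,q)$} if it is annihilated by $L_n,J_n$ ($n>0$), $G^+_\nu$ ($\nu>-k$) and $G^-_\nu$ ($\nu>k$), and
$$L_0w=(\Delta+k^2/2)w,\qquad J_0w=(q+k)w.$$
The {\it polynomial} of this type is $p(\nu)=p_{\Delta,q}(\nu)=\Delta-q\nu+\frac\kappa2(\nu^2-\frac14)$.}
\end{defn}

The submodule generated by $w$ is $U(\fn_k)w$. The universal such module $M_k(\Delta,q)$ is free over $U(\fn_k)$ and has a unique irreducible quotient. For $k=0$ it is the Verma module. The automorphism $\tau$ changes the signs of $k$, $q$ and $\nu$. If $c\ne3$, the roots of $p$ are
\begin{equation}\label{roots}
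\half(\pm\delta-tq),\qquad \delta^2=1+4t\Delta+t^2q^2.
\end{equation}

\begin{lemma}\label{ext}
Let $w$ be $k$-extremal of type $(\Delta,q)$. For either sign, put $\nu_0=k\pm\half$ and $w^\pm=G^\pm_{\mp\nu_0}w$.
\begin{enumerate}
\item The vector $w^\pm$ is zero or $(k\pm1)$-extremal of type $(\Delta,q)$, and $G^\mp_{\pm\nu_0}w^\pm=2p(\nu_0)w$.
\item If $w^\pm=0$, then $w$ is also $(k\pm1)$-extremal, of type $(\Delta\mp\nu_0,q\mp1)$. The new polynomial still has the root $\nu_0$. If $c\ne3$, its other root is that of $p$ shifted by $\pm t$.
\item In an irreducible module, $w^\pm=0$ if and only if $p(\nu_0)=0$.
\end{enumerate}
\end{lemma}
\pf
The first two statements follow from the relations and (\ref{roots}); the new polynomial is $p(\nu)\pm(\nu-\nu_0)$. If $p(\nu_0)=0$ and $w^\pm\ne0$, they show that $w^\pm$ is $k$-extremal. Then $U(\fn_k)w^\pm$ is a submodule, and it does not contain $w$, by the $(L_0-kJ_0)$-grading.
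\epfv

For a module $W$ put $d_k(W)=\dim W/\fa_kW$. Since $\fa_0W=C_1(W)$, the module is $C_1$-cofinite exactly when $d_0(W)<\infty$. This property passes to quotients and extensions. For $0<\xi<1$ put
$$\ch W=\sum_n(\dim W_{[n]})\,\xi^{\operatorname{Re}n},\qquad
\rho(W)=\liminf_{\xi\to1}\frac{\ch W}{\ch V_c}\in[0,\infty].$$
The sum of the values of $\rho$ on the factors of a filtration of $W$ is at most $\rho(W)$. By the Poincar\'e-Birkhoff-Witt (PBW) theorem,
\begin{equation}\label{chars}
\lim_{\xi\to1}\frac{\ch U(\fa_k)}{\ch V_c}=1,\qquad
\frac{\ch M_0(\Delta,q)}{\ch V_c}=\xi^{\operatorname{Re}\Delta}\,\frac{(1+\xi^{1/2})^2}{1-\xi}.
\end{equation}

\begin{lemma}\label{dk}
For every $k$, a module $W$ is $C_1$-cofinite if and only if $d_k(W)<\infty$. In that case $W$ is finitely generated and $\rho(W)\le d_k(W)$.
\end{lemma}
\pf
The subalgebra $\mathfrak b=\fa_k\cap\fa_{k+1}$ is an ideal in both $\fa_k$ and $\fa_{k+1}$. In each it has a complement spanned by one odd element of square zero. Hence $d_k(W)$ and $d_{k+1}(W)$ both lie between $\half\dim W/\mathfrak bW$ and $\dim W/\mathfrak bW$.

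If $d_0(W)<\infty$, induction on the weight shows that $W$ is finitely generated. By (\ref{parab}), the eigenvalues of $L_0-kJ_0$ then lie in finitely many sets $\lambda+\half\Z_{\ge0}$. So a graded complement of $\fa_kW$ generates $W$ over $U(\fa_k)$, and (\ref{chars}) gives the inequality.
\epfv

\section{The ghost realization and its modules}

In this section we construct $V_c$-modules from modules for the twisted Heisenberg-Virasoro algebra, and we study their irreducible submodules.

Let $\mathcal H$ be the Lie algebra with generators $T_n,I_n$ ($n\in\Z$) in which the $T_n$ satisfy the Virasoro relations with central charge $26$ and
$$[T_m,I_n]=-nI_{m+n}+(1-\tfrac\kappa2)(m^2+m)\delta_{m+n,0},\qquad [I_m,I_n]=\kappa m\delta_{m+n,0}.$$
A highest weight $\mathcal H$-module has {\it type} $(\Delta,q)$ if its highest weight vector $x$ satisfies $T_0x=(\Delta+1-q/2)x$ and $I_0x=(q-1)x$. Let $X(\Delta,q)$ be the irreducible one.

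Let $\Lambda$ be the ghost vertex superalgebra, with odd fields $\sum b_nz^{-n-2}$ and $\sum\gamma_nz^{-n+1}$ satisfying $[b_m,\gamma_n]=\delta_{m+n,0}$. It has the usual Virasoro operators $\LL^\gh_n$ and ghost current $J_n^\gh$. Together with the $b_n$, they satisfy the relations in (\ref{top}) not involving $Q$, except for the central terms: the Virasoro central charge is $-26$, the level of $J^\gh$ is $1$, and the central term of $[\LL_m^\gh,J_{-m}^\gh]$ is $-\frac32(m^2+m)$.

For $k\in\Z$ let $e_k\in\Lambda$ be annihilated by $b_n$ ($n\ge k$) and $\gamma_n$ ($n>-k$), with $b_ke_{k+1}=e_k$ and $e_{-1}$ the vacuum. It has ghost number $k+1$ and weight $k(k-1)/2-1$, and it spans the lowest weight space of that ghost number. Every element of $\Lambda$ is obtained from $e_k$ by applying $b$'s if $k\gg0$, and by applying $\gamma$'s if $k\ll0$.

For a restricted $\mathcal H$-module $X$, put $\LL_n=T_n+\LL^\gh_n$ and $J_n=I_n+J^\gh_n$ on $X\otimes\Lambda$. The BRST operator $d=\sum_j\gamma_{-j}T_j+d^\gh$, where $d^\gh$ is a normally ordered sum of terms $\gamma\gamma b$, satisfies $d^2=0$ and $[d,b_n]=\LL_n$ \cite{FGZ}. Put
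\begin{equation}\label{Q}
Q_m=[J_m,d]=\sum_j\gamma_{m-j}T_j+\sum_j\gamma_{-j}[I_m,T_j]+[J^\gh_m,d^\gh].
\end{equation}
The next result is due to \cite{GS} and \cite{BLNW}. We give a proof that includes $c=3$.

\begin{prop}\label{real}
These operators satisfy (\ref{top}) and make $X\otimes\Lambda$ a representation of the $N=2$ algebra. The action comes from a vertex superalgebra homomorphism from $V_c$ to the tensor product of the universal vertex algebra of $\mathcal H$ with $\Lambda$.
\end{prop}
\pf
The relations not involving $Q$ are immediate. Those for $[\LL_m,Q_n]$ and $[b_m,Q_n]$ follow from $[d,\LL_m]=0$, $[d,b_m]=\LL_m$ and the Jacobi identity.

These relations show that $P=[J_m,Q_n]-Q_{m+n}$ anticommutes with every $b_j$. Thus for $y\in X$, the vector $P(y\otimes e_k)$ has ghost number $k+2$ and is annihilated by all $b_j$, $j\ge k$. Nonzero vectors annihilated by these $b_j$ have ghost number at most $k+1$. So $P(y\otimes e_k)=0$ for all $y$ and $k$, and hence $P=0$. Applying $\operatorname{ad}d$ to $[J_m,Q_n]=Q_{m+n}$ gives $[Q_m,Q_n]=0$.

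Finally, $d$ is the zero mode of a vertex operator, so $\sum Q_nz^{-n-1}$ is a vertex operator.
\epfv

\begin{lemma}\label{sub}
Let $X$ be a highest weight $\mathcal H$-module of type $(\Delta,q)$, and put $x_k=x\otimes e_k$.
\begin{enumerate}
\item The vector $x_k$ is $k$-extremal of type $(\Delta,q)$, with $x_k^-=2x_{k-1}$ and $x_k^+=p(k+\half)x_{k+1}$.
\item If $p$ has no root in $\HH$ above $k$, then $x_k$ generates $X\otimes\Lambda$. If also $X$ is a Verma module, then $X\otimes\Lambda\cong M_k(\Delta,q)$.
\item If $X$ is irreducible, every nonzero submodule of $X\otimes\Lambda$ contains some $x_j$. If also $p$ has no root in $\HH$ below $k$, then $x_k$ generates the unique irreducible submodule.
\end{enumerate}
\end{lemma}
\pf
Weights and ghost numbers show that $x_k$ is extremal and that $x_k^+\in\C x_{k+1}$. Lemma \ref{ext} gives the coefficient.

In the second statement, the submodule $N$ generated by $x_k$ contains all $x_j$, and hence $x\otimes\Lambda$. The set of $y\in X$ with $y\otimes\Lambda\subset N$ is stable under $I_n=J_n-J_n^\gh$ and $T_n=\LL_n-\LL_n^\gh$, so it equals $X$. For a Verma module $X$, the surjection from $M_k(\Delta,q)$ is bijective because the characters agree.

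For the third, write a nonzero vector of a submodule in terms of monomials in the $\gamma$'s applied to $e_j$, $j\ll0$. Applying the $b$'s dual to a longest monomial that occurs gives $y\otimes e_j$ with $y\ne0$. On such vectors $\LL_n$ and $J_n$, $n>0$, act as $T_n$ and $I_n$. As $X$ is irreducible, the submodule contains $x_j$. Under the hypothesis on $p$, it then contains $x_k$ by the first statement.
\epfv

Put $E(\Delta,q)=X(\Delta,q)\otimes\Lambda$. If $p\ne0$, let $S(\Delta,q)$ be its irreducible submodule. Since $M_k(\Delta,q)$ has a unique irreducible quotient, we obtain:
\begin{quote}
$(*)$\quad An irreducible module containing a $k$-extremal vector of type $(\Delta,q)$ is a subquotient of $E(\Delta,q)$. It is isomorphic to $S(\Delta,q)$ if $p$ has no root in $\HH$ below $k$.
\end{quote}

\begin{prop}\label{socle}
Let $c\ne3$. With finitely many exceptions, each $L(\Delta,q)$ is isomorphic to some $S(\Delta',q')$ with $q'\in\{q,q+1,q+2\}$. There are no exceptions unless $t$ is an integer $\ge2$.
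\end{prop}
\pf
Start with a lowest weight vector $w_0$ and $k_0=0$. Suppose $w_i$ is $k_i$-extremal with polynomial $p_i$. If $p_i$ has no root in $\HH$ below $k_i$, stop and apply $(*)$. Otherwise let $\nu_{i+1}$ be the largest such root. By Lemma \ref{ext}, repeated use of $w\mapsto w^-$ gives a $(\nu_{i+1}+\half)$-extremal vector $w_{i+1}$ with $w_{i+1}^-=0$. This vector is also $k_{i+1}$-extremal, where $k_{i+1}=\nu_{i+1}-\half$, and the second entry of its type has increased by $1$.

If the process does not stop at a step $i\ge1$, then $p_i$ has roots $\nu_i>\nu_{i+1}$ and $p_{i+1}$ has roots $\nu_{i+1}$ and $\nu_i-t$. So if it does not stop for $i\le2$, then $\nu_3=\nu_1-t<\nu_2<\nu_1$ and $t$ is an integer $\ge2$. The process then continues forever, with $\nu_{i+2}=\nu_i-t$. Each pair $(\nu_i,\nu_{i+1})$ determines $k_i$ and $p_i$, and hence the module. Thus the module depends only on $(\nu_1,\nu_2)$ modulo $\Z(t,t)$. As $0<\nu_1-\nu_2<t$, there are finitely many possibilities.
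\epfv

\begin{lemma}\label{whit}
Suppose $E(\Delta,q)$ has a nonzero $C_1$-cofinite submodule $N$. Then $X=X(\Delta,q)$ is not a Verma module. If $c=3$, then $q=1$.
\end{lemma}
\pf
Choose $k$ with $x_k\in N$. By Lemma \ref{dk}, $L_{-1}^nx_k\in\fa_kN$ for large $n$. Let $g$ be a linear functional on $X$ vanishing on $I_{-j}X$ and $T_{-j-1}X$ for all $j\ge1$. Put $f=g\otimes e_k^*$, where $e_k^*$ takes the coefficient of $e_k$.

The functional $e_k^*$ vanishes on the images of $b_j$ ($j<k$), $\gamma_j$ ($j\le-k$), and $J^\gh_j$, $\LL^\gh_j$ ($j<0$). Let $m<-k$. By weights, $e_k^*$ also vanishes on the image of the last term of (\ref{Q}). In the two sums of (\ref{Q}), each $\gamma_i$ with $i>-k$ is multiplied by some $T_j$ with $j\le-2$ or some $I_j$ with $j\le-1$. Hence $f$ vanishes on $\fa_kE(\Delta,q)$, and
$$g(T_{-1}^nx)=f(L_{-1}^nx_k)=0\qquad(n\gg0).$$

For a Verma module, the PBW theorem provides a $g$ contradicting this. If $c=3$, let $g(y)$ be the coefficient of $x$ in $I_1^ny$. This $g$ has the required vanishing property, since the $I_j$ commute and $[I_1,T_{-j}]=I_{1-j}$. It satisfies $g(T_{-1}^nx)=n!\,(q-1)^n$, so $q=1$.
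\epfv

We next recall the structure of $X(\Delta,q)$. For $c\ne3$, the operators
$$T'_n=T_n-\frac1{2\kappa}\sum_j:\!I_jI_{n-j}\!:-\frac{2-\kappa}{2\kappa}(n+1)I_n$$
commute with the $I_m$ and form a Virasoro algebra of central charge $13-6t-6/t$. A Verma or irreducible $\mathcal H$-module of type $(\Delta,q)$ is the tensor product of a Fock module with the corresponding Virasoro module of lowest weight
$$h=\frac{\delta^2-(1-t)^2}{4t}.$$
We use the following results of Feigin and Fuchs \cite{FF} (see also \cite{IK}) on the Virasoro Verma modules $M(h)$.
\begin{enumerate}
\item $M(h)$ is reducible exactly when $\delta=\pm(r-st)$ for some integers $r,s\ge1$. We then call $(\Delta,q)$ {\it degenerate}. In this case $M(h)$ contains $M(h+rs)$, which is its maximal proper submodule if $t\notin\Q$. A singular vector of level $n$ has nonzero coefficient of $(T'_{-1})^n$.
\item Call $(\Delta,q)$ {\it minimal} if $t=u/v$ with $u,v\ge2$ coprime and $\delta=\pm(r-st)$ with $0<r<u$, $0<s<v$. If $(\Delta,q)$ is degenerate but not minimal, then the irreducible quotient of $M(h)$ embeds in a quotient $M(h')/M(h'')$ of two Verma modules.
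\end{enumerate}
The second statement is read off from the embedding diagrams. Either the maximal proper submodule of $M(h)$ is a Verma module, or the diagram is a braid and $M(h)$ is not its top. In the latter case take $M(h'')$ to be the other Verma module in the row of $M(h)$, and $M(h')$ one containing both.

For $c=3$ we use a theorem of Billig \cite{B}: $X(\Delta,1)$ is the quotient of the Verma module by the submodule generated by the singular vector $(T_{-1}-(\Delta+\half)I_{-1})x$.

\begin{prop}\label{free}
Suppose that $c\ne3$ and $(\Delta,q)$ is degenerate but not minimal, or that $c=3$ and $q=1$. Then $U(\fa_{k+1})$ acts freely on $x_k\in E(\Delta,q)$ for every $k$. In particular, $\rho(S(\Delta,q))\ge1$.
\end{prop}
\pf
Filter Verma modules for $\mathcal H$ by giving $T_n$ ($n\le-2$), $T_{-1}$ and $I_n$ ($n\le-1$) the degrees $6$, $3$ and $2$. The associated graded space is $P[T_{-1}]$, where $P=\C[T_{n-1},I_n\mid n<0]$. The operators $T_n,I_n$ with $n\ge0$ preserve the filtration. For $n<0$, the operator $T'_n$ has the same symbol as $T_n$.

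By the results just recalled, $X(\Delta,q)$ embeds in the quotient $\widetilde X$ of a Verma module by one singular vector whose symbol is monic in $T_{-1}$. So $\gr\widetilde X$ is free over $P$, and the symbol $\bar x$ of $x$ generates a free $P$-module.

Extend the filtration to $\widetilde X\otimes\Lambda$ by giving $e_k$ degree $0$, the $b_j$ ($j<k$) degree $1$ and the $\gamma_j$ ($j\le-k$) degree $0$. The remaining $\gamma_j$ lower the degree and the remaining $b_j$ do not raise it. By (\ref{Q}), the basis elements $J_{-n}$, $\LL_{-n-1}$, $b_{k-n}$, $Q_{-k-1-n}$ ($n\ge1$) of $\fa_{k+1}$ have the symbols
$$I_{-n},\qquad T_{-n-1},\qquad b_{k-n},\qquad \gamma_{-k+1-n}T_{-2}+\gamma_{-k+2-n}T_{-3}+\dots+\gamma_{-k}T_{-n-1}.$$
These lie in the tensor product of $P$ with the exterior algebra on $b_j$ ($j<k$) and $\gamma_j$ ($j\le-k$), which acts freely on $\bar x\otimes e_k$. After inverting $T_{-2}$, they arise from the generators of this algebra by an invertible triangular substitution. Hence their ordered monomials are linearly independent, which proves freeness. The last assertion follows from (\ref{chars}).
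\epfv

\section{Finiteness properties of $C_1$-cofinite modules}

In this section we classify the irreducible $C_1$-cofinite modules and prove that $C_1$-cofinite modules have finite length. We begin with a converse to Lemma \ref{dk}.

\begin{prop}\label{growth}
Let $c\ne3$. If a highest weight module $W$ is not $C_1$-cofinite, then $\rho(W)=\infty$.
\end{prop}
\pf
Let $v$ be the highest weight vector. Put $\deg J_n=\deg Q_n=n$ and $\deg b_n=\deg\LL_n=n+1$, and give constants degree $0$. By (\ref{top}), the degree of a bracket is at most the sum of the degrees. It is smaller by at least $1$ if one entry is an $\LL_n$.

Let $F^p$ be the span of the products of generators of total degree at most $-p$ applied to $v$. By reordering, $F^p$ is spanned by the PBW monomials in $\fn_0$ of degree at most $-p$ applied to $v$. So $F^0=W$ and $F^1=\fa_0W$. Also $\LL_nF^p\subset F^{p-n}$ for $n\ge0$, because $\LL_nv\in\C v$.

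On $\gr W=\bigoplus_pF^p/F^{p+1}$, the elements $J_n$, $Q_n$, $b_{n-1}$, $\LL_{n-1}$ induce operators $J_n$, $Q_n$, $B_n$, $Z_n$ that lower $p$ by $n$. We have $Z_n=0$ for $n>0$. For $n>0$, the element $\LL_n$ induces a further operator $D_n$ that lowers $p$ by $n$. The $Z_n$ commute with all $J_m,Q_m,B_m,Z_m$, and
\begin{gather*}
[J_m,J_n]=\tfrac c3m\delta_{m+n,0},\qquad [J_m,Q_n]=Q_{m+n},\qquad [J_m,B_n]=-B_{m+n},\\
[B_m,Q_n]=Z_{m+n},\qquad [D_m,Z_n]=(m-n+1)Z_{m+n}.
\end{gather*}
Thus $Z_0$ commutes with all these operators, and they act on
$$\overline W=\gr W/(Z_0-1)\gr W=\bigoplus_{p\ge0}\overline W^p.$$
The space $W/\fa_0W$ is infinite-dimensional and finitely generated over $\C[Z_0]$. So $\overline W^0$ is nonzero and finite-dimensional.

We claim that the ordered monomials in $J_{-n},Q_{-n},B_{-n},Z_{-n}$ ($n\ge1$), applied to a basis $\{w_i\}$ of $\overline W^0$, form a basis of $\overline W$. They span, so it suffices to prove the coefficientwise inequality
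\begin{equation}\label{count}
\sum_p(\dim\overline W^p)\zeta^p\ \ge\ \dim\overline W^0\prod_{n\ge1}\frac{(1+\zeta^n)^2}{(1-\zeta^n)^2}.
\end{equation}

Write $(\sum_{j\ge0}Z_{-j}z^j)^{-1}=\sum_{j\ge0}Y_jz^j$ and put $\beta_m=\sum_{j\ge0}Y_jB_{m+j}$. This sum is finite on each vector. We have $[\beta_m,Q_n]=\delta_{m+n,0}$ and $[J_m,\beta_n]=-\beta_{m+n}$. Hence
$$\widetilde J_n=J_n-\sum_j:\!Q_j\beta_{n-j}\!:$$
commutes with all $Q_m$ and $\beta_m$. The subtracted current has level $1$, so $[\widetilde J_m,\widetilde J_n]=\kappa m\delta_{m+n,0}$.

Since $\kappa\ne0$, the space $\overline W$ is the tensor product of the Fock space generated by $Q_{-n},\beta_{-n},\widetilde J_{-n}$ ($n\ge1$) with the joint kernel $\Omega$ of $Q_n,\beta_n,\widetilde J_n$ ($n\ge1$). The space $\Omega$ contains $\C[Z_{-1},Z_{-2},\dots]\overline W^0$.

Suppose $\sum_iP_iw_i=0$ is a nontrivial homogeneous relation of least degree, with $P_i\in\C[Z_{-1},Z_{-2},\dots]$. Let $m$ be largest such that $Z_{-m}$ occurs. Applying $D_m$ gives
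$$(2m+1)\sum_i\frac{\partial P_i}{\partial Z_{-m}}\,w_i=0,$$
a nontrivial relation of smaller degree. So there is no such relation. This proves (\ref{count}) and the claim.

Choose a weight vector $w\in W$ with nonzero image in $\overline W^0$. Consider the vectors $yL_{-1}^nw$, where $n\ge0$ and $y$ runs over the PBW monomials in $\fa_0$. In a linear relation among those of a fixed weight, each $y$ occurs at most once. The terms of largest degree would then give a relation in $\overline W$, contradicting the claim. Hence these vectors are linearly independent, and $\ch W\ge\xi^{\operatorname{Re}\operatorname{wt}w}(1-\xi)^{-1}\ch V_c$.
\epfv

The conditions in the next theorem involve the factors of the determinant formula of \cite{BFK}, although we do not use that formula.

\begin{thm}\label{class}
If $c=3-6/t$, then $L(\Delta,q)$ is $C_1$-cofinite if and only if at least one of the following holds:
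\begin{enumerate}
\item[{\rm(a)}] $1+4t\Delta+t^2q^2=(r-st)^2$ for some integers $r,s\ge1$;
\item[{\rm(b)}] the polynomial $\nu^2+tq\nu-t\Delta-\frac14$ has one positive and one negative root in $\Z+\half$.
\end{enumerate}
If $c=3$, then $L(\Delta,q)$ is $C_1$-cofinite if and only if $(\Delta,q)$ is $(0,0)$ or $(n-\half,\pm1)$ for an integer $n\ge1$. Each of these modules is free of rank one over some $U(\fa_k)$, and $V_3$ is simple.
\end{thm}
\pf
Let $c\ne3$. The polynomial in (b) is $-tp_{\Delta,q}$. Suppose $L(\Delta,q)$ is $C_1$-cofinite and (b) fails. After applying $\tau$ if necessary, $p$ has no negative root in $\HH$. Then $L(\Delta,q)\cong S(\Delta,q)$ by $(*)$, and Lemma \ref{whit} gives (a).

Conversely, (a) gives $\ch E(\Delta,q)\le(1-\xi^{rs})\ch M_0(\Delta,q)$, so $\rho(E(\Delta,q))\le4rs$ by (\ref{chars}). By $(*)$ and Proposition \ref{growth}, every irreducible module containing an extremal vector of degenerate type is therefore $C_1$-cofinite. This covers case (a).

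In case (b), let $\nu_1<0<\nu_0$ be the roots. By Lemma \ref{ext}, the module contains an extremal vector whose polynomial has roots $\nu_1$ and $\nu_0-t$. Their difference is $r-t$ with $r=\nu_0-\nu_1\ge1$, so this type is degenerate.

Now let $c=3$, so that $p(\nu)=\Delta-q\nu$. Suppose $L(\Delta,q)$ is $C_1$-cofinite. If $p$ has no negative root in $\HH$, then $q=1$ by $(*)$ and Lemma \ref{whit}. Applying $\tau$, if $p$ has no positive root in $\HH$, then $q=-1$. If it has roots of both signs, then $p=0$. This leaves exactly the stated list.

For $n\in\Z$ put $S_n=S(n-\half,1)$. It is generated by $w=x_{n-1}$, and $w^+=0$. By Lemma \ref{ext}, $w$ is also $n$-extremal of type $(0,0)$, and it is annihilated by $b_{n-1}$ and $Q_{-n}$. It is thus annihilated by their bracket $L_{-1}-nJ_{-1}$, so $S_n=U(\fa_n)w$. This module is free over $U(\fa_n)$ by Proposition \ref{free}, and hence $C_1$-cofinite by Lemma \ref{dk}.

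The modules in the list are $S_0$, and $S_n$ and $\tau S_n\cong S_{-n}$ for $n\ge1$. The surjection $V_3\to S_0$ is bijective by freeness.
\epfv

\begin{thm}\label{finite}
For every $c\in\C$, a module is $C_1$-cofinite if and only if it has finite length and its composition factors are among those of Theorem \ref{class}. In particular, submodules and contragredients of $C_1$-cofinite modules are $C_1$-cofinite.
\end{thm}
\pf
The condition is sufficient because $C_1$-cofiniteness passes to extensions. The last assertion follows from the first, as the list is stable under $q\mapsto-q$. Now let $W\ne0$ be $C_1$-cofinite.

Suppose $c=3$. Being finitely generated, $W$ has an irreducible quotient, which is some $S_n$. Since $S_n$ is free over $U(\fa_n)$, the quotient map splits over $U(\fa_n)$. Its kernel $W_1$ therefore has $d_n(W_1)=d_n(W)-1$, and is $C_1$-cofinite by Lemma \ref{dk}. We repeat the argument with $W_1$. Since $\rho(S_n)=1$, the process ends after at most $\rho(W)$ steps.

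Suppose $c\ne3$. All subquotients of $W$ have finite $\rho$, so the irreducible ones are $C_1$-cofinite by Proposition \ref{growth}. It remains to prove finite length. We may assume that $W$ is a highest weight module, generated by a vector of weight and charge $(\Delta_0,q_0)$, with $\rho(W)<\infty$.

We claim that, up to isomorphism, only finitely many irreducible subquotients $S=L(\Delta,q)$ of $W$ have $\rho(S)<1$. Discard the finitely many $S$ for which $S$ or $\tau S$ is an exception in Proposition \ref{socle}. Then $S\cong S(\Delta',q')$ with $q\le q'\le q+2$, where we compare elements of $q_0+\Z$. The type $(\Delta',q')$ is degenerate by Lemma \ref{whit}. If $\rho(S)<1$, it is minimal by Proposition \ref{free}, so $1+4t\Delta'+t^2q'^2$ lies in a fixed finite set.

The module $S$ contains vectors of weight and charge $(\Delta'+k^2/2,\,q'+k)$ for all $k\ll0$. Applying (\ref{parab}) to $W$ gives
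$$\Delta'-\Delta_0\ \ge\ k(q'-q_0)+\half(q'-q_0)^2\qquad(k\ll0).$$
Hence $q'\ge q_0$ and $q\ge q_0-2$. The same argument for $\tau S$ and $\tau W$ gives $q\le q_0+2$. So there are finitely many possibilities for $q'$, hence for $\Delta'$, and hence for $S$. This proves the claim.

In any finite chain of submodules of $W$, choose an irreducible subquotient of each nonzero factor. At most $\rho(W)$ of these have $\rho\ge1$. The others belong to finitely many classes $L(\Delta,q)$, and each class occurs at most $\dim W_{[\Delta]}$ times. So the lengths of such chains are bounded.
\epfv

\section{Vertex tensor categories and fusion rules}

Let $U$ be a nonzero quotient of $V_c$, and let $\mathcal C(U)$ be the category of $C_1$-cofinite $U$-modules with even homomorphisms. It is the full subcategory of $\mathcal C(V_c)$ of modules annihilated by the kernel of $V_c\to U$. We use two general results.
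\begin{enumerate}
\item If the $C_1$-cofinite modules for a vertex operator superalgebra are closed under contragredients, they have the vertex and braided tensor category structure of \cite{HLZ} \cite[Theorem 1.1]{CMOY}. If the algebra is also self-contragredient, this category is a pivotal braided r-category with a ribbon twist, whose duality functor $D$ is the contragredient (see \cite{ALSW}, and \cite{M} for superalgebras).
\item In a $\C$-linear abelian pivotal braided r-category with simple unit $\mathbf 1$, an object $W$ is rigid with dual $DW$ if, for some $n$,
$$\dim\Hom((DW)^{\otimes n}\otimes W^{\otimes n},\mathbf 1)<n!$$
\cite[Theorem 1.1]{M}.
\end{enumerate}

By Theorem \ref{finite}, the first result applies to $\mathcal C(U)$. Morphisms $W_1\boxtimes W_2\to W_3$ correspond to $P(1)$-intertwining maps. These are the trilinear forms $B$ on $W_1\times W_2\times W_3'$ such that
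\begin{multline}\label{jac}
\sum_{i\ge0}(-1)^i\binom niB(w_1,w_2,\theta\circ a_{(m+n-i)})=\sum_{i\ge0}\binom miB(a_{(n+i)}w_1,w_2,\theta)\\
+(-1)^{n+|a||w_1|}\sum_{i\ge0}(-1)^i\binom niB(w_1,a_{(m+i)}w_2,\theta)
\end{multline}
for all $a\in U$ and $m,n\in\Z$, where $Y(a,z)=\sum a_{(n)}z^{-n-1}$. We need a shifted form of Nahm's inequality \cite{N}, \cite{H}.

\begin{lemma}\label{nahm}
For $W_1,W_2$ in $\mathcal C(U)$, we have $d_{k+l}(W_1\boxtimes W_2)\le d_k(W_1)\,d_l(W_2)$.
\end{lemma}
\pf
By construction, $(W_1\boxtimes W_2)'$ is a subspace of $(W_1\otimes W_2)^*$. Let $\theta$ be an element of it that vanishes on $\fa_{k+l}(W_1\boxtimes W_2)$. The algebra $\fa_k$ is spanned by the $a_{(n)}$ with $n<n_a(k)$, where $a$ is a generator and $n_a(k)=0,0,\mp k$ for $a=J,L,G^\pm$. The left side of (\ref{jac}) vanishes if $m+n<n_a(k)+n_a(l)$.

Grade $W_1$ by $L_0-kJ_0$ and $W_2$ by $L_0-lJ_0$. Taking $m=n_a(l)$ and $n<n_a(k)$ expresses $\theta(a_{(n)}w_1\otimes w_2)$ through values of $\theta$ in smaller total degree. Taking $n=n_a(k)$ and $m<n_a(l)$ does the same for $\theta(w_1\otimes a_{(m)}w_2)$. By induction, $\theta$ is determined by its restriction to the tensor product of graded complements of $\fa_kW_1$ and $\fa_lW_2$.
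\epfv

\begin{thm}\label{main}
Let $c\in\C$ and let $U$ be a nonzero quotient of $V_c$. Then $\mathcal C(U)$ is a locally finite abelian category, is closed under contragredients, and has a natural vertex and braided tensor category structure. It is rigid if and only if $U$ is simple. In that case it is a ribbon category whose duals are the contragredient modules.
\end{thm}
\pf
The first assertions follow from Theorem \ref{finite} and the first result above. Suppose $U$ is simple. Then $U\cong U'$. A nonzero morphism $Z\to U$ is surjective, so it induces a nonzero map $Z/\fa_0Z\to U/\fa_0U=\C$. Thus $\dim\Hom(Z,U)\le d_0(Z)$, and Lemma \ref{nahm} gives
$$\dim\Hom((W')^{\boxtimes n}\boxtimes W^{\boxtimes n},U)\le(d_0(W')d_0(W))^n<n!$$
for large $n$. So every object is rigid by the second result above.

Conversely, in a rigid locally finite abelian monoidal category with $\operatorname{End}(\mathbf 1)=\C$, the unit is simple \cite[Theorem 4.3.8]{EGNO}.
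\epfv

\begin{rema}
{\rm By \cite{GK}, $V_c$ is simple unless $c=3-6v/u$ with coprime integers $u\ge2$, $v\ge1$. So $\mathcal C(V_c)$ is a ribbon category for exactly the remaining values of $c$. At the excluded values, the simple quotients are the minimal models, whose tensor categories were studied in \cite{HM}, \cite{C}, \cite{CMY} and \cite{NORW}.}
\end{rema}

From now on let $c\notin\Q$, that is, $t\notin\Q$. For integers $r,s\ge1$ and $q\in\C$ put
$$\Delta_{r,s}(q)=\frac{(r-st)^2-1-t^2q^2}{4t}.$$
Write $E_{r,s}(q)$ and $S_{r,s}(q)$ for $E(\Delta_{r,s}(q),q)$ and $S(\Delta_{r,s}(q),q)$. By Proposition \ref{socle} and Lemma \ref{whit}, every simple object of $\mathcal C(V_c)$ is some $S_{r,s}(q)$. It has $\rho\ge1$ by Proposition \ref{free}.

At most one of the two roots
$$\nu_\epsilon=\half(\epsilon(r-st)-tq),\qquad\epsilon=\pm1,$$
lies in $\HH$. If one does, we call $(r,s,q)$ {\it atypical of sign $\epsilon$}; then $q$ lies in the countable field $\Gamma=\Q(t)$. Otherwise we call it {\it typical}, and $S_{r,s}(q)=E_{r,s}(q)$ by Lemma \ref{sub}.

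Let $K$ be the Grothendieck ring of $\mathcal C(V_c)$, with each module identified with its parity reversal. Let $R$ be the tensor product of the character ring of $\mathfrak{sl}(2)\oplus\mathfrak{sl}(2)$ with the group ring $\Z[z^q\mid q\in\C]$. It is a domain with basis $[r,s]z^q$, where $[r,s]$ is the character of the tensor product of the irreducible modules of dimensions $r$ and $s$. Put $[r,0]=0$.

\begin{thm}\label{fusion}
Let $c\notin\Q$. The modules $S_{r,s}(q)$ are pairwise nonisomorphic, and there is an injective ring homomorphism $\chi:K\to R$ with
$$\chi(S_{r,s}(q))=\begin{cases}
[r,s]z^{q-1}+([r,s-1]+[r,s+1])z^q+[r,s]z^{q+1}&\text{(typical)},\\
[r,s]z^{q-1}+[r,s+\epsilon]z^q&\text{(atypical of sign $\epsilon$)}.
\end{cases}$$
\end{thm}
\pf
Denote the right side by $\chi_{r,s}(q)$. For $q'\notin\Gamma$, the modules $E_{r',s'}(q')$ are simple and pairwise nonisomorphic. We identify their classes in $K$ with the elements $[r',s']z^{q'}$ of $R$. We shall prove that, under this identification,
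\begin{equation}\label{act}
[S_{r,s}(q)\boxtimes E_{r',s'}(q')]=\chi_{r,s}(q)\,[r',s']z^{q'}\qquad(q',\,q+q'\notin\Gamma).
\end{equation}

{\it Step 1: an upper bound.} By (\ref{chars}), $\rho(E_{r,s}(q))=4rs$. For $k\gg0$, Lemma \ref{sub} gives $E_{r,s}(q)\cong M_k(\Delta,q)/M_k(\Delta+rs,q)$, where $\Delta=\Delta_{r,s}(q)$. The $\fa_k$-coinvariants of these two modules $M_k$ are free graded $\C[L_{-1}]$-modules of rank $4$, whose generators differ in degree by $rs$. The map between them has finite-dimensional cokernel. So it is injective, and $d_k(E_{r,s}(q))=4rs$. Lemmas \ref{dk} and \ref{nahm} give
\begin{equation}\label{upper}
\rho(E_{r,s}(q)\boxtimes E_{r',s'}(q'))\le16\,rsr's'.
\end{equation}

{\it Step 2: the atypical case.} Let $G=E_{r',s'}(q')$ with $q'\notin\Gamma$, and let $q\in\Gamma$. For $t\notin\Q$, the degenerate Virasoro modules have the fusion rules of the characters $[r,s]$ \cite{CJORY}. Tensor their intertwining operators with those of Fock modules and with the vertex operator of $\Lambda$. By Proposition \ref{real}, we obtain a $V_c$-intertwining operator from $E_{r,s}(q)$ and $G$ to $E_{r'',s''}(q+q'-1)$ for each constituent $[r'',s'']$ of $[r,s][r',s']$. It is nonzero on each $x_k$, and hence on every nonzero submodule $N$ of $E_{r,s}(q)$.

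Thus $N\boxtimes G$ has the composition factors $[r,s]z^{q-1}\cdot[G]$. Put $\overline E_{r,s}(q)=\tau E_{r,s}(-q)$; this is isomorphic to $E_{r,s}(q)$ in the typical case. Applying $\tau$, we see that a nonzero submodule $N$ of $\overline E_{r,s}(q)$ gives the factors $[r,s]z^{q+1}\cdot[G]$.

Let $(r,s,q)$ be atypical with $\nu=\nu_\epsilon\in\HH$, and put $E=E_{r,s}(q)$ and $S=S_{r,s}(q)$. Then $S$ is generated by $w=x_{\nu-1/2}$, and $w^+=0$. By Lemma \ref{ext}, $w$ is $(\nu+\half)$-extremal with roots $\nu$ and $\nu_{-\epsilon}+t$. Their difference is $\epsilon(r-(s+\epsilon)t)$. If $s+\epsilon\ge1$, then $(*)$ applied to $\tau S$ gives $S\subset\overline E_{r,s+\epsilon}(q-1)$.

The $(L_0-(\nu+\half)J_0)$-grading shows that $x_{\nu+1/2}\notin S$. So the image of this vector generates $E/S\ne0$. Let $S_1$ be the irreducible quotient of $E/S$. The same reasoning gives $S_1\subset\overline E_{r,s}(q)$, and also $S_1\subset E_{r,s-\epsilon}(q+1)$ if $s-\epsilon\ge1$.

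Consequently $S\boxtimes G$ and $S_1\boxtimes G$ have at least the composition factors
$$([r,s]z^{q-1}+[r,s+\epsilon]z^q)\cdot[G]\qquad\text{and}\qquad([r,s-\epsilon]z^q+[r,s]z^{q+1})\cdot[G].$$
By Theorem \ref{main}, the functor $-\boxtimes G$ is exact, so all of these occur in $E\boxtimes G$. Their values of $\rho$ add up to $16rsr's'$. By (\ref{upper}) there are no other factors. This proves (\ref{act}) in the atypical case.

{\it Step 3: the typical case with $r'=s'=1$.} Fix $r,s$ and $G=E_{1,1}(q')$ with $q'\notin\Gamma$. Let $H(q)$ be one of
\begin{equation}\label{four}
E_{r,s}(q+q'-1),\quad E_{r,s}(q+q'+1),\quad E_{r,s+1}(q+q'),\quad E_{r,s-1}(q+q'),
\end{equation}
omitting the last if $s=1$. For atypical $q$, these are the composition factors of $G\boxtimes E_{r,s}(q)$ by Step 2. Their lowest weights are pairwise incongruent modulo $\half\Z$: each difference either lies outside $\Gamma$ or equals $\pm(r-st)$. So each $H(q)$ is a direct summand.

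Let $\mathcal A$ be the set of $q$ such that $q+q'\notin\Gamma$ and neither root $\nu_\epsilon$ is a positive element of $\HH$. It contains infinitely many atypical $q$, and all typical $q$ with $q+q'\notin\Gamma$. Let $\mathcal O$ be the ring of rational functions of $q$ without poles in $\mathcal A$. It is a principal ideal domain whose maximal ideals correspond to the points of $\mathcal A$.

The modules $E=E_{r,s}(q)$ and $H'=H(q)'$ are realized on vector spaces independent of $q$, with operators polynomial in $q$. Let $\mathcal M$ be the quotient of $\mathcal O\otimes G\otimes E\otimes H'$ by the relations (\ref{jac}). The dual of its fiber at $q$ is the space of even and odd homomorphisms $G\boxtimes E_{r,s}(q)\to H(q)$.

For every $q\in\mathcal A$, both $E$ and $H'$ are generated over $U(\fn_0)$ by their lowest weight vectors. By Nakayama's lemma in each weight space, the same holds over $\mathcal O$. Relation (\ref{jac}) with $n=0$ removes an element of $\fn_0$ from $E$ or $H'$. This does not raise the total level, and it lowers the sum of the levels in $E$ and $H'$. The relation with $m=0$, $n<0$ removes an element of $\fa_0$ from $G$ and lowers the total level. Since $d_0(G)<\infty$, it follows that $\mathcal M$ is finitely generated over $\mathcal O$.

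The fiber of $\mathcal M$ is nonzero at infinitely many points, so it is nonzero at every point of $\mathcal A$. Thus for typical $q$ with $q+q'\notin\Gamma$, each module (\ref{four}) is a quotient of $G\boxtimes E_{r,s}(q)$. By (\ref{upper}) there are no other composition factors. This proves (\ref{act}) for $r'=s'=1$.

{\it Step 4: conclusion.} The modules $S_{2,1}(1+1/t)$ and $S_{1,2}(2)$ are atypical of sign $-1$. By Step 2, they act on the classes $[r',s']z^{q'}$, $q'\notin\Gamma$, as multiplication by $[2,1]z^{1/t}$ and $[1,2]z+z^2$. By induction on $r'$ and $s'$, each such class is an integral combination of products of these two modules with classes $z^{q''}$, $q''\in q'+\Gamma$. Since $K$ is commutative, Step 3 gives (\ref{act}) in general.

It follows that each $W\in K$ acts on $[r',s']z^{q'}$, for $q'$ outside a countable set, as multiplication by a unique element $\chi(W)\in R$. The map $\chi$ is multiplicative because $K$ is associative. The term of $\chi_{r,s}(q)$ with the lowest power of $z$ is $[r,s]z^{q-1}$. So the $\chi_{r,s}(q)$ are linearly independent, which proves both that the $S_{r,s}(q)$ are distinct and that $\chi$ is injective.
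\epfv

\begin{rema}
{\rm The typical products above have the same form as the fusion rules proved in \cite{NORW} for the minimal models, without the truncation. The values of $\chi$ resemble characters of $\mathfrak{sl}(2)\oplus\mathfrak{sl}(2|1)$, in agreement with the correspondence with quantum supergroups discussed in \cite{CL}. We have not proved an equivalence with a category of quantum group modules. We also have not computed the fusion rules of $V_c$ for rational $c$, or treated extensions of tensor products of these algebras.}
\end{rema}

\end{document}
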